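\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\partial}
\newcommand{\veps}{\varepsilon}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Black hole initial data without gluing]{Black hole initial data with prescribed boundary metric: a construction without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabrera Pacheco and Miao proved that a metric of positive scalar curvature on $S^n$ is induced on the horizon of an asymptotically flat manifold with non-negative scalar curvature and almost optimal ADM mass, provided that (i) $n=3$, or (ii) $n\ge4$ and the metric is that of a star-shaped hypersurface in $\R^{n+1}$. We give a short proof of both results. The extension is defined by one formula, in which the passage to the Schwarzschild end is a mollified maximum of two affine functions. In case (ii), an explicit interpolation of radial functions replaces the inverse curvature flow of Gerhardt and Urbas. In case (i), Marques' connectedness theorem is used, as in the original proof.
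\end{abstract}

\maketitle

\section{Introduction and statement of results}

Mantoulidis and Schoen \cite{MS} discovered that a $3$-dimensional asymptotically flat manifold can nearly attain equality in the Riemannian Penrose inequality \cite{Bray,HI} although its horizon is far from round. Their method has two stages:
\begin{enumerate}
\item[1)] The horizon metric is joined to a round metric by a suitable path, and the path is turned into a collar of positive scalar curvature.
\item[2)] A spatial Schwarzschild manifold is bent so that its scalar curvature becomes positive somewhere. It is then attached to the collar by a gluing lemma, once the parameters of the two pieces have been matched.
\end{enumerate}

In dimension $n+1$, the Penrose inequality bounds the ADM mass from below by $\frac12(A/\omega_n)^{(n-1)/n}$, where $A$ is the volume of the horizon and $\omega_n$ is that of the unit sphere $(S^n,g_*)$; see Bray and Lee \cite{BL} for $n<7$. The spatial Schwarzschild metric of mass $m$ is
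\[
\Big(1-\frac{2m}{r^{n-1}}\Big)^{-1}dr^2+r^2g_* .
\]
Cabrera Pacheco and Miao \cite{CM} carried the Mantoulidis--Schoen method over to this setting and obtained the two theorems below. All metrics are smooth. As in \cite{CM}, a hypersurface is \emph{star-shaped} if, after a translation, it is the radial graph of a smooth positive function on the unit sphere.

\begin{thm}[\cite{CM}]\label{main}
Suppose that $g$ is a metric on $S^3$ of positive scalar curvature, and that $m>0$ satisfies $\omega_3(2m)^{3/2}>\vol(g)$. Then there is an asymptotically flat manifold $M^4$ of non-negative scalar curvature with these properties:
\begin{enumerate}[(i)]
\item its boundary is minimal and isometric to $(S^3,g)$;
\item away from a compact set, it is isometric to the spatial Schwarzschild manifold of mass $m$;
\item it has a foliation by $3$-spheres, starting at the boundary, whose interior leaves have positive mean curvature and whose distant leaves are the Schwarzschild coordinate spheres.
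\end{enumerate}
\end{thm}

\begin{thm}[\cite{CM}]\label{main-2}
Let $n\ge4$. Suppose that $g$ is a metric on $S^n$ of positive scalar curvature, and that $(S^n,g)$ is isometric to a star-shaped hypersurface in $\R^{n+1}$. If $m>0$ satisfies $\omega_n(2m)^{n/(n-1)}>\vol(g)$, then there is an asymptotically flat manifold $M^{n+1}$ of non-negative scalar curvature for which {\rm(i)--(iii)} hold with $S^n$ in place of $S^3$.
\end{thm}

The purpose of this note is to give a simpler proof of these theorems. It differs from the original in two places.

First, there is no bending, gluing or matching. The entire extension is
\begin{equation}\label{metric}
\gamma=\frac{r^{n-1}}{W(r^{n-1})}\,dr^2+r^2g(r),
\end{equation}
where the metrics $g(r)$ have a common volume form. Once $g(r)$ has become round, the scalar curvature of $\gamma$ is non-negative exactly when $W'\le1$. This condition is linear, so it survives mollification even where it is an equality. We may therefore take for $W$ a mollification of $\max\{\veps(y-a),\,y-2m\}$, with suitable constants $a$ and $\veps$.

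Second, the path of metrics for Theorem \ref{main-2} is explicit. In \cite{CM} it comes from the long-time existence and exponential convergence of an inverse curvature flow, due to Gerhardt \cite{Gerhardt} and Urbas \cite{Urbas}. We show instead that, if $\rho$ is the radial function of the hypersurface and $k$ is large, then the radial graphs of
\[
\big((1-t)\rho^{-k}+t\big)^{-1/k},\qquad 0\le t\le1,
\]
all have positive scalar curvature. As a result, the only partial differential equation solved in the proof of Theorem \ref{main-2} is the Poisson equation on a fixed closed manifold. For Theorem \ref{main} we quote, exactly as \cite{CM} does, Marques' theorem \cite{Marques} that the metrics of positive scalar curvature on $S^3$ form a path-connected space. We do not claim to simplify that theorem.

The results of \cite{MS,CM} have been extended in several directions; see, for instance, \cite{CCMM,ChM,CCGP,LM,ChH}. The constructions with an exact Schwarzschild end that we know of, up to the recent work of Chau and Han \cite{ChH}, rest on a gluing lemma of the type introduced in \cite{MS}.

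Several ingredients of our argument have earlier sources. The use of a path with fixed volume form, obtained by Moser's method \cite{Moser}, is from \cite{MS}. Metrics of the form $u^2dr^2+r^2g(r)$ go back to Bartnik \cite{Bartnik}. Smith \cite{Smith} used them to prescribe horizons, and Miao and Xie \cite{MX} and Miao and Piubello \cite{MP} used them to estimate the Bartnik mass; in these works $u$ solves a parabolic equation. The description of rotationally symmetric metrics of non-negative scalar curvature by a monotone mass function, here $\frac12(y-W(y))$, is classical; see, e.g., \cite{LS}. Finally, composing a defining function with a very convex function to improve its Hessian is a standard device for Hessian equations \cite{CNS}. Xiao \cite{Xiao} applied it to the same function $(|x|/\rho)^k$ that we use, in order to build subsolutions outside star-shaped domains, and our Lemma \ref{lma-power} is a variant of that computation.

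In Section \ref{sec-paths} we normalize paths of metrics and recall Marques' theorem. Section \ref{sec-star} deforms star-shaped hypersurfaces to the unit sphere. Section \ref{sec-ext} constructs the extension, and Section \ref{sec-proof} deduces Theorems \ref{main} and \ref{main-2}.

\section{Smooth paths in $\Scal^+(S^n)$}\label{sec-paths}

Write $R(g)$ for the scalar curvature of $g$, and $\Scal^+(S^n)$ for the space of metrics on $S^n$ with $R(g)>0$, in the $C^\infty$ topology. We first put a continuous path into the form needed in \eqref{metric}. The corresponding steps in \cite{CM} are Proposition 2.1 and Lemma 4.1.

\begin{prop}\label{prop-normal}
Let $n\ge2$, and suppose that a continuous path in $\Scal^+(S^n)$ joins $g$ to a round metric. Define $r_0>0$ by $\vol(g)=\omega_nr_0^n$, and let $r_1>r_0$. Then there is a smooth path $\{g(r)\}_{r\ge r_0}$ in $\Scal^+(S^n)$ such that
\begin{enumerate}[(a)]
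\item $r_0^2\,g(r_0)=g$;
\item for $r\ge r_1$, $g(r)$ is a fixed metric isometric to $g_*$;
\item the volume form of $g(r)$ does not depend on $r$.
\end{enumerate}
\end{prop}

\begin{proof}
Parametrize the given path by $r\in\R$ so that it is constant on each side of a compact subinterval of $(r_0,r_1)$. It has compact image and is uniformly continuous in the $C^2$ norm, and being a metric of positive scalar curvature is a $C^2$-open condition. So convolution in $r$ with a sufficiently narrow mollifier gives a smooth path in $\Scal^+(S^n)$, equal to $g$ for $r\le r_0$ and to a fixed round metric for $r\ge r_1$. Scale each of its metrics to have volume $\omega_n$. The resulting path $h(r)$ satisfies (a) and (b).

To obtain (c), let the subscript $0$ refer to $h(r_0)$, and write $dV_{h(r)}=w_r\,dV_0$. Since $\int\pr_rw_r\,dV_0=0$, the equation
\[
\Delta_0f_r=-\pr_rw_r
\]
has a unique solution with mean zero. The operator $\Delta_0$ is fixed, so $f_r$ depends smoothly on $r$. Also $f_r=0$ for $r\ge r_1$. Let $\phi_r$ be the flow of $X_r=w_r^{-1}\nabla_0f_r$ with $\phi_{r_0}=\mathrm{id}$. Then
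\[
\frac{d}{dr}\,\phi_r^*(w_r\,dV_0)=\phi_r^*\big[\big(\pr_rw_r+\Div_0(w_rX_r)\big)\,dV_0\big]=0 ,
\]
and $g(r)=\phi_r^*h(r)$ has all three properties.
\end{proof}

For $n=3$, the hypothesis of Proposition \ref{prop-normal} always holds.

\begin{thm}[Marques {\cite[Corollary 1.1]{Marques}}]\label{thm-Marques}
The space $\Scal^+(S^3)$ is path-connected.
\end{thm}

\section{Smooth paths of star-shaped hypersurfaces}\label{sec-star}

Let $n\ge2$. For a symmetric bilinear form $A$ on an $n$-dimensional inner product space, put
\[
\lambda(A)=\tr A-|A|,
\]
where $|A|$ is the Hilbert--Schmidt norm. Then
\begin{equation}\label{super}
\lambda(A+B)\ge\lambda(A)+\lambda(B),\qquad \lambda(cA)=c\,\lambda(A)\quad(c\ge0).
\end{equation}
Moreover, $\lambda(A)\ge0$ if $A$ is positive semidefinite, and $\lambda(A)>0$ if $A$ is positive definite.

Consider a closed connected hypersurface in $\R^{n+1}$, with second fundamental form $\Pi$ and mean curvature $H=\tr\Pi$ for the outward normal. The Gauss equation $R=H^2-|\Pi|^2$ gives
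\begin{equation}\label{gauss}
R>0\ \text{ everywhere}\quad\Longleftrightarrow\quad\lambda(\Pi)>0\ \text{ everywhere}.
\end{equation}
Indeed, if $R>0$ then $H$ has no zeros, and $H>0$ at a point farthest from the origin. Hence $H>|\Pi|$ everywhere. The converse is immediate.

Now let $\Sigma=\{\rho(\theta)\theta:\theta\in S^n\}$ be a star-shaped hypersurface of positive scalar curvature, and define
\[
F(x)=\frac{|x|}{\rho(x/|x|)},\qquad x\in\R^{n+1}\setminus\{0\}.
\]
Then $\Sigma=\{F=1\}$. On $\Sigma$ we have $x\cdot DF=1$, so $DF$ is non-zero and points outward, and $D^2F|_{T_x\Sigma}=|DF|\,\Pi$.

\begin{lemma}\label{lma-power}
There is an integer $k\ge2$ such that
\[
\lambda\big(D^2(F^k)(x)|_P\big)>0
\]
for every $x\ne0$ and every $n$-dimensional subspace $P\subset\R^{n+1}$.
\end{lemma}

\begin{proof}
By homogeneity we may take $x\in\Sigma$. Put $A=D^2F(x)|_P$ and $\xi=dF(x)|_P$. The quantity in question is $k\,\lambda_k(x,P)$, where
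\[
\lambda_k(x,P)=\lambda\big(A+(k-1)\,\xi\otimes\xi\big).
\]
The functions $\lambda_k$ are continuous on the compact space of pairs $(x,P)$, and they are non-decreasing in $k$ by \eqref{super}. So the sets $\{\lambda_k>0\}$ are open and nested, and it suffices to show that each pair lies in one of them.

Let $T=T_x\Sigma$. If $P=T$, then $\xi=0$ and $\lambda_k=|DF|\,\lambda(\Pi)>0$ by \eqref{gauss}.

If $P\ne T$, then $\xi\neq0$ and $\ker\xi=P\cap T$. Choose unit vectors $e\in P$ and $v\in T$ orthogonal to $P\cap T$, and put $s=(k-1)|\xi|^2$. As $k\to\infty$,
\[
\lambda_k=\tr A+s-\sqrt{s^2+2sA(e,e)+|A|^2}\ \longrightarrow\ \tr A-A(e,e).
\]
The limit is the trace of $D^2F$ over $P\cap T$, and this equals
\[
|DF|\,\big(H-\Pi(v,v)\big)\ \ge\ |DF|\,\lambda(\Pi)>0 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop-star}
With $k$ as in Lemma \ref{lma-power}, the radial graph $\Sigma_t$ of
\[
\rho_t=\big((1-t)\rho^{-k}+t\big)^{-1/k}
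\]
has positive scalar curvature for every $t\in[0,1]$. Consequently, the metrics $\rho_t^2g_*+d\rho_t\otimes d\rho_t$ form a smooth path in $\Scal^+(S^n)$ from the induced metric of $\Sigma$ to $g_*$.
\end{prop}

\begin{proof}
We have $\Sigma_t=\{\Phi_t=1\}$, where
\[
\Phi_t=(1-t)F^k+t|x|^k ,
\]
and $x\cdot D\Phi_t=k$ on $\Sigma_t$. Let $\Pi_t$ be the second fundamental form of $\Sigma_t$ at a point $x$, and let $P=T_x\Sigma_t$. Then $|D\Phi_t|\,\Pi_t=D^2\Phi_t|_P$. The Hessian of $|x|^k$ is positive definite for $x\ne0$, so \eqref{super} and Lemma \ref{lma-power} give
\[
|D\Phi_t|\,\lambda(\Pi_t)\ \ge\ (1-t)\,\lambda\big(D^2(F^k)|_P\big)+t\,\lambda\big(D^2(|x|^k)|_P\big)>0 .
\]
Now apply \eqref{gauss}.
\end{proof}

\section{The extension}\label{sec-ext}

\subsection{Scalar curvature in the volume radius coordinate}

Below, $\dot g=\pr_rg(r)$, and $|\dot g|$ is its norm with respect to $g(r)$.

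\begin{lemma}\label{lma-scal}
Let $g(r)$ be a smooth path of metrics on $S^n$ with fixed volume form, and let $W$ be a smooth function. Put
\[
V(r)=r^{1-n}\,W(r^{n-1}),\qquad \gamma=V^{-1}dr^2+r^2g(r).
\]
Where $r>0$ and $V>0$, the sphere $\{r\}\times S^n$ has mean curvature $H=n\sqrt V/r$ in the direction of $\pr_r$, and
\begin{equation}\label{scal}
r^2R(\gamma)=R(g(r))-n(n-1)\,W'(r^{n-1})-\tfrac14\,r^2\,V\,|\dot g|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The unit normal $\nu=\sqrt V\,\pr_r$ is a geodesic field, and the second fundamental form of the sphere is $\Pi=\sqrt V\,\big(rg(r)+\frac12r^2\dot g\big)$. Since the volume form is fixed, $\tr_{g(r)}\dot g=0$. Hence
\[
H=\frac{n\sqrt V}{r},\qquad |\Pi|^2=V\Big(\frac n{r^2}+\frac{|\dot g|^2}4\Big),\qquad 2\,\nu(H)=\frac{nV'}{r}-\frac{2nV}{r^2}.
\]
The Gauss and Riccati equations give
\[
R(\gamma)=r^{-2}R(g(r))-2\,\nu(H)-H^2-|\Pi|^2 .
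\]
Therefore
\[
r^2R(\gamma)=R(g(r))-n\big(rV'+(n-1)V\big)-\tfrac14\,r^2\,V\,|\dot g|^2 .
\]
Differentiating $r^{n-1}V=W(r^{n-1})$ shows that $rV'+(n-1)V=(n-1)W'(r^{n-1})$, which proves \eqref{scal}.
\end{proof}

\subsection{Choice of the radial profile}

\begin{prop}\label{prop-ext}
Let $n\ge2$, and suppose that a continuous path in $\Scal^+(S^n)$ joins $g$ to a round metric. If $m>0$ and $\omega_n(2m)^{n/(n-1)}>\vol(g)$, then $[0,\infty)\times S^n$ carries an asymptotically flat metric of non-negative scalar curvature that satisfies {\rm(i)--(iii)} of Theorem \ref{main}, with $S^n$ in place of $S^3$.
\end{prop}

\begin{proof}
Write $\vol(g)=\omega_nr_0^n$, $a=r_0^{n-1}$ and $r_1=(2m)^{1/(n-1)}$. The assumption on $m$ says that $r_0<r_1$, that is, $a<2m$. Take the path $g(r)$ from Proposition \ref{prop-normal}. By compactness there is $\veps\in(0,1)$ with
\begin{equation}\label{eps}
\veps\Big(n(n-1)+\tfrac14\,r^2|\dot g|^2\Big)<R(g(r))\qquad\text{on }[r_0,r_1]\times S^n .
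\end{equation}
The function
\[
y\longmapsto\max\{\veps(y-a),\ y-2m\}
\]
has a single corner, at $y=2m+\delta$, where $\delta=\veps(2m-a)/(1-\veps)>0$. Let $W$ be its convolution with a smooth even probability density supported in $(-\delta,\delta)$. This convolution preserves affine functions and bounds on the slope, so
\begin{equation}\label{W}
\veps\le W'\le1,\qquad
W(y)=\begin{cases}\veps(y-a),& y\le2m,\\ y-2m,& y\ge2m+2\delta.\end{cases}
\end{equation}
In particular $W>0$ on $(a,\infty)$. Define $V$ and $\gamma$ on $(r_0,\infty)\times S^n$ as in Lemma \ref{lma-scal}; this is the metric \eqref{metric}.

\smallskip
\emph{Scalar curvature.} For $r_0<r\le r_1$ we have $W'(r^{n-1})=\veps$ and $V\le\veps$, so $R(\gamma)>0$ by \eqref{scal} and \eqref{eps}. For $r\ge r_1$ we have $\dot g=0$ and $R(g(r))=n(n-1)$, so
\[
r^2R(\gamma)=n(n-1)\big(1-W'(r^{n-1})\big)\ge0 .
\]

\emph{The boundary.} Since $V(r_0)=0$ and $V'(r_0)=\veps(n-1)/r_0>0$, we can write $V(r)=(r-r_0)q(r)$ with $q$ smooth and positive on $[r_0,\infty)$. In the coordinate $s=\sqrt{r-r_0}$,
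\[
\gamma=\frac{4\,ds^2}{q(r_0+s^2)}+(r_0+s^2)^2\,g(r_0+s^2).
\]
This is a smooth Riemannian metric on $[0,\infty)\times S^n$, and $R(\gamma)\ge0$ up to the boundary by continuity. The boundary has induced metric $r_0^2g(r_0)=g$. It is totally geodesic because $\gamma$ is even in $s$. This proves (i).

\smallskip
\emph{The end and the foliation.} For $r^{n-1}\ge2m+2\delta$, we have $V=1-2m/r^{n-1}$ by \eqref{W}, and $g(r)$ is a fixed metric isometric to $g_*$. Thus $\gamma$ is the Schwarzschild metric of mass $m$ there, and the spheres $\{r\}\times S^n$ are its coordinate spheres. This gives asymptotic flatness and (ii). For every $r>r_0$ these spheres have mean curvature $n\sqrt V/r>0$, which gives (iii).
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{main-2}}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{thm-Marques}, a continuous path in $\Scal^+(S^3)$ joins $g$ to $g_*$. Apply Proposition \ref{prop-ext} with $n=3$.
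\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
After pulling $g$ back by a diffeomorphism, we may assume that $g=\rho^2g_*+d\rho\otimes d\rho$, where $\rho$ is the radial function of the given hypersurface. Proposition \ref{prop-star} joins $g$ to $g_*$ in $\Scal^+(S^n)$, and Proposition \ref{prop-ext} applies.
\end{proof}

\begin{remark}
In both theorems the boundary is the outermost horizon. If a closed minimal hypersurface were not contained in $\pr M$, then at a maximum point of $r$ it would touch a leaf of positive mean curvature from the inside, contrary to the maximum principle.
\end{remark}

\end{document}
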